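# Domino tilings with layered random weightings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dimer model on the square lattice with edge weights that are constant along each row and random from row to row. Moulard and Toninelli conjectured that correlations decay as the inverse square of the distance in the whole rough region. They also asked for the scaling limit of the height function there, and for the nature of a region of the phase diagram with no periodic counterpart. We prove the conjecture and answer both questions. In the rough region, for almost every realization of any bounded ergodic weighting, the centered height function converges to a Gaussian free field with the same normalization as in the periodic case. In the other region, for independent weights, the height variance is bounded and correlations decay exponentially across the layers. Along the layers they decay as $\exp(-|x|^{1/2+o(1)})$ wherever the density of states has a positive derivative.

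## 1 Introduction

### 1.1 The layered dimer model

Consider the square grid on $\{1,\dots,2L\}\times\{-N+1,\dots,N\}$ with periodic boundary conditions. A vertex $(x,y)$ is black if $x+y$ is odd and white otherwise. Fix positive sequences $(a_y)_{y\in\mathbb Z}$, $(b_y)_{y\in\mathbb Z}$ and a field $H=(H_1,H_2)\in\mathbb R^2$.

A horizontal edge in row $y$ has weight $a_ye^{H_2}$ if its left endpoint is white, and $a_ye^{-H_2}$ otherwise. A vertical edge between rows $y$ and $y+1$ has weight $b_ye^{H_1}$ if its lower endpoint is black, and $b_ye^{-H_1}$ otherwise. Let $P_{L,N}$ be the measure on dimer coverings proportional to the product of the weights. The reflections $x\mapsto1-x$ and $x\mapsto-x$ change the signs of $H_1$ and $H_2$ respectively, so we take $H_1,H_2\ge0$.

The sequences are random, with expectation $\mathbb E$. We use two assumptions.

- **(E)** The weights lie in a fixed compact subset of $(0,\infty)$, and $(a_y,b_y)_y$ is stationary and ergodic under $y\mapsto y+2$.
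- **(I)** In addition to (E), all the $a_y$ and $b_y$ are independent, and no $b_y$ is almost surely constant.

Both models of Moulard and Toninelli [MT], with and without an alternating factor in $b_y$, satisfy (I). Assumption (E) is in force throughout.

### 1.2 The inverse Kasteleyn matrix

A gauge transformation replaces $a_y$ by $1$ and $b_y$ by $j_y=b_y/\sqrt{a_ya_{y+1}}$. As Kasteleyn matrix of $\mathbb Z^2$ at zero field we take, for a white vertex $\mathsf w$ in row $y$,
$$K(\mathsf w,\mathsf w\pm(1,0))=\pm1,\qquad K(\mathsf w,\mathsf w+(0,1))=-j_y,\qquad K(\mathsf w,\mathsf w-(0,1))=-j_{y-1}.$$
On functions $e^{\omega x}f(y)$ it acts as $z-J$, where
$$z=2\sinh\omega,\qquad (Jf)(y)=j_yf(y+1)+j_{y-1}f(y-1).$$
The variables $z$ and $\omega$ are always related in this way. Similarly, a point of the spectrum of $J$ is written $\lambda=2\sinh\kappa$.

Let $\rho_y$ be the spectral measure of $J$ at $\delta_y$, and let $\nu=\frac12\mathbb E(\rho_0+\rho_1)$ be the density of states. Conjugation by $(-1)^y$ takes $J$ to $-J$, so these measures are symmetric. The measure $\nu$ has no atoms, and it is the almost sure limit of the eigenvalue distribution of $J$ on growing intervals [T, Chapter 5]. The Lyapunov exponent is given by the Thouless formula
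$$\mathcal L(\omega)=\int\log|z-\lambda|\,d\nu-\tfrac12\mathbb E\log(j_0j_1)=\int\log|2\sinh(\omega-\kappa)|\,d\nu-\tfrac12\mathbb E\log(j_0j_1).\tag{1.1}$$
Since $|\sinh(p+i\theta)|^2=\sinh^2p+\sin^2\theta$, the function $\theta\mapsto\mathcal L(H_2+i\theta)$ is continuous and strictly increasing on $[0,\pi/2]$. Denote its values at $0$ and $\pi/2$ by $\Delta(H_2)$ and $H_c(H_2)$. These are the thresholds of [MT].

We need two inverses of $z-J$. The first is the Green function $G(y,y')=(z-J)^{-1}(y,y')$. The second is one-sided:
$$G^c(y,y')=-\mathbf 1_{y<y'}D(y',y),\qquad D(y,y')=\frac{\det(z-J_{(y',y)})}{j_{y'}\cdots j_{y-1}}\quad(y>y').$$
Here $J_{(y',y)}$ is the restriction of $J$ to the sites strictly between $y'$ and $y$.

**Theorem 1.1.** *Let $0\le H_1<H_c(H_2)$. Almost surely there is a measure $P_H$ on dimer coverings of $\mathbb Z^2$ such that*
$$\lim_{L\to\infty}\limsup_{N\to\infty}|P_{L,N}(\mathcal A)-P_H(\mathcal A)|=0$$
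*for every local event $\mathcal A$. For distinct edges $e_i=(\mathsf w_i,\mathsf b_i)$,*
$$P_H(e_1,\dots,e_m)=\det\big[K(\mathsf w_i,\mathsf b_i)A(\mathsf b_i,\mathsf w_k)\big]_{i,k=1}^m.\tag{1.2}$$
*If $\mathsf b$ is in row $y$, $\mathsf w$ is in row $y'$, and $x$ is the first coordinate of $\mathsf b-\mathsf w$, then $A$ is given as follows.*

*(i) If $H_1>\Delta(H_2)$, define $\theta_0\in(0,\pi/2)$ by $\mathcal L(H_2+i\theta_0)=H_1$. With $\omega=H_2+i\theta$,*
$$A(\mathsf b,\mathsf w)=\frac2\pi\operatorname{Re}\left[\int_0^{\theta_0}e^{\omega x}G^c(y,y')\,d\theta+\int_{\theta_0}^{\pi/2}e^{\omega x}G(y,y')\,d\theta\right].\tag{1.3}$$

*(ii) If $H_1\le\Delta(H_2)$, then $P_H$ does not depend on $H_1$, and*
$$A(\mathsf b,\mathsf w)=\langle\delta_y,f_x(J)\delta_{y'}\rangle,\qquad f_x(\lambda)=\frac{e^{\kappa x}}{\cosh\kappa}\big(\mathbf 1_{\kappa<H_2}-\mathbf 1_{x<0}\big).\tag{1.4}$$

### 1.3 Previous results

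For doubly periodic weights, Kenyon, Okounkov and Sheffield [KOS] showed that the ergodic Gibbs measures are frozen, rough or smooth. Correlations decay quadratically in the rough case. They decay exponentially in the smooth case, which occurs only at finitely many slopes. Convergence of the height function to the Gaussian free field goes back to Kenyon [K]. For periodic Aztec diamonds see [B, BB, BN], and for piecewise periodic ones see [S].

Layered disorder was introduced for the Ising model by McCoy and Wu [MW]. Moulard and Toninelli [MT] computed the free energy of the present model and found an essential singularity at $H=0$. On the line $H_2=0$ they proved stretched exponential decay of correlations at $H_1=0$, and inverse square decay in the rough region. They left the following open [MT, Section 1 and Figure 1].

1. They conjectured inverse square decay in the whole rough region.
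2. They asked for the scaling limit of the height function in that region.
3. They asked how the model behaves when $H_1<\Delta(H_2)$, and suggested that it may be frozen deep inside this region.

As far as we know, these problems have remained open. They are the subject of Section 2.

A different layered model, the Aztec diamond with one-periodic random weights, is a mixture of Schur processes. Brownian fluctuations for it were found by Bufetov, Petrov and Zografos [BPZ], and quenched fluctuations are studied in [Z]. The transfer matrices commute in that model, whereas ours do not. Independent Gamma weights are studied in [DV].

The threshold $\Delta$ is the depinning threshold of Hatano and Nelson [HN] for flux lines among columnar defects; see [GK] for the associated spectral theory. In that language, the region in the third problem is a Bose glass.

### 1.4 An overview of the paper

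We follow Berggren's analysis of the $2\times k$-periodic Aztec diamond [B], and use three of its ingredients.

- For a non-real spectral parameter, the transfer matrices act as Möbius maps with an invariant cone. This separates two invariant directions [B, Lemma 3.1, credited there to Brändén].
- The logarithmic derivative of the eigenvalue has non-zero imaginary part. This gives a complex coordinate on the rough region [B, Lemma 6.2 and Proposition 2.6].
- The local kernel is an integral of a spectral projection. The contour is an arc in the rough region and a closed loop in the smooth region [B, Theorems 2.12 and 2.13].

None of these needs periodicity. The eigenvectors become the Weyl solutions of $J$, and the estimates hold uniformly over all bounded weightings. The new feature is that the Lyapunov exponent can be positive on the spectrum, so the closed loop may cross it. This produces the region in the third problem.

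The results are stated in Section 2. Section 3 treats the Weyl solutions, Sections 4 and 5 the rough region, and Section 6 the localized region. Theorem 1.1 is proved in Section 7.

## 2 Statement of asymptotic results

### 2.1 Definition of the rough and localized regions

**Definition 2.1.** The field $H$ is in the *rough region* if $\Delta(H_2)<H_1<H_c(H_2)$, and in the *localized region* if $H_1\le\Delta(H_2)$.

For $H$ in the rough region, set
$$\omega_0=H_2+i\theta_0,\qquad\tau=-\int\coth(\omega_0-\kappa)\,d\nu.$$
Then $\operatorname{Im}\tau>0$, because
$$\operatorname{Im}\coth(p+i\theta)=-\frac{\sin2\theta}{\cosh2p-\cos2\theta}.\tag{2.1}$$

For $0<\operatorname{Im}\omega<\pi$, let $u$ and $v$ be the solutions of $Jf=zf$ that are square summable at $+\infty$ and $-\infty$ respectively. We normalize them by $u(0)=1$ and $G(y,y')=u(y)v(y')$ for $y\ge y'$.

Write $m_y=u(y+1)/u(y)$ and $u(y)=e^{-S_y}$. Here $S_0=0$ and $S_{y+1}-S_y=-\log m_y$, with the principal branch. A prime on $S_y$ denotes $d/d\omega$. At $\omega=\omega_0$ define
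$$U(x,y)=e^{\omega x}u(y),\qquad V(x,y)=e^{-\omega x}v(y),\qquad\Phi(x,y)=x-S_y'.$$
For an edge $e=(\mathsf w,\mathsf b)$ set $\Phi(e)=\Phi(\mathsf b)$ and
$$\xi_e=K(\mathsf w,\mathsf b)U(\mathsf b)V(\mathsf w),\qquad\eta_e=K(\mathsf w,\mathsf b)U(\mathsf b)\overline{V(\mathsf w)}.$$

### 2.2 Local correlations in the rough region

Covariances and variances are taken under $P_H$, with the weights fixed. We write $\operatorname{Cov}(e,e')$ for the covariance of the indicators of two edges.

**Theorem 2.2.** *Let $H$ be in the rough region. For edges at a large distance $r$,*
$$\operatorname{Cov}(e,e')=-\frac2{\pi^2}\operatorname{Re}\left[\frac{\xi_e\xi_{e'}}{(\Phi(e)-\Phi(e'))^2}-\frac{\eta_e\overline{\eta_{e'}}}{|\Phi(e)-\Phi(e')|^2}\right]+O(r^{-3}).\tag{2.2}$$
*Here $|\xi_e|=|\eta_e|\asymp1$ and $|\Phi(e)-\Phi(e')|\asymp r$, and all constants are deterministic. In particular $|\operatorname{Cov}(e,e')|\le Cr^{-2}$. Moreover, for every edge $e$,*
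$$\limsup_{x\to\infty,\ x\text{ even}}x^2\,|\operatorname{Cov}(e,e+(x,0))|>0.$$

### 2.3 The height function in the rough region

Label each face by its lower left corner. When a dual path crosses an edge $e$, put $\epsilon_e=1$ if the white vertex is on its left, and $\epsilon_e=-1$ otherwise. The height function $h$ increases by $\epsilon_e(\mathbf 1_e-\frac14)$ across $e$, and $h(0,0)=0$. Let $\bar h=h-E_Hh$, where $E_H$ is expectation under $P_H$.

**Theorem 2.3.** *Let $H$ be in the rough region, and put $\varphi(x,y)=x+\tau y$. For almost every weighting the following holds. If $f$ is bounded, measurable and compactly supported on $\mathbb R^2$, with $\int f=0$, then as $R\to\infty$*
$$\int f(p)\,\bar h(\lfloor Rp\rfloor)\,dp$$
*converges in law and in moments to a centered Gaussian variable with variance*
$$-\frac1{2\pi^2}\iint f(p)f(p')\log|\varphi(p)-\varphi(p')|\,dp\,dp'.$$

Thus the limit is the Gaussian free field in the coordinate $\varphi$, and its amplitude does not depend on the disorder. The mean height fluctuates on a larger scale.

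**Theorem 2.4.** *Let $H$ be in the rough region. Uniformly in $(x,y)$,*
$$E_Hh(x,y)=\frac{\theta_0}\pi x+\frac y2-\frac1\pi\operatorname{Im}S_y(\omega_0)+O(1).\tag{2.3}$$
*Suppose (I) holds and the pairs $(a_y,b_y)$ are identically distributed. Then the process $y\mapsto R^{-1/2}(\operatorname{Im}S_{\lfloor Ry\rfloor}-\mathbb E\operatorname{Im}S_{\lfloor Ry\rfloor})$ converges in law to $\sigma$ times a Brownian motion. The constant $\sigma$ is positive if and only if $H_2\ne0$.*

### 2.4 The localized region

Put $\mu=2\sinh H_2$. The norm $\|J\|$ is almost surely constant. For identically distributed weights satisfying (I), it equals $2\max(\operatorname{supp}b_0)/\min(\operatorname{supp}a_0)$.

**Theorem 2.5.** *Assume (I). Let $H$ be in the localized region, with $H_2>0$. Below, $e$ and $e'$ are edges with black vertices at $(x,y)$ and $(x',y')$.*

*(i) The slope of $E_Hh$ is $(0,\frac12-\nu((\mu,\infty)))$. The measure $P_H$ is frozen, meaning concentrated on one covering, if and only if $\mu\ge\|J\|$.*

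*(ii) We have $\mathbb E|\operatorname{Cov}(e,e')|\le Ce^{-c|y-y'|}$ and $\sup_{p,q}\mathbb E\operatorname{Var}(h(p)-h(q))<\infty$.*

*(iii) There is $\beta>0$ such that, almost surely, for each $e$ there is $C_e<\infty$ with*
$$|\operatorname{Cov}(e,e')|\le C_e\exp\big(-c|y-y'|-|x-x'|^\beta\big)\quad\text{for all }e'.$$
*If the distribution function of $\nu$ has a finite derivative at $\mu$, then any $\beta<1/2$ is allowed. This is the case for Lebesgue almost every $H_2$.*

*(iv) Suppose this derivative is finite and positive. Let $e_y$ be a horizontal edge in row $y$ with white left endpoint. Almost surely, as $x\to\infty$ through even integers,*
$$\max_{y\in\{-1,0,1\}}|\operatorname{Cov}(e_y,e_y+(x,0))|=\exp\big(-x^{1/2+o(1)}\big).$$

So there is a continuum of slopes with bounded height variance, which is impossible for periodic weights.

**Remark 2.6.** If the $a_y$ have bounded densities, the hypothesis of (iv) holds for $\nu$-almost every $\mu>0$. Indeed, the number of eigenvalues of a restriction of $J$ below $\lambda$ equals the number of positive eigenvalues of the tridiagonal matrix with diagonal $\lambda a_y$ and off-diagonal $-b_y$. Wegner's estimate [W] for that matrix shows that $\nu$ has a locally bounded density away from $0$.

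**Remark 2.7.** We do not treat correlations on the segment $H_2=0$, $H_1\le\Delta(0)$. Our methods say nothing about weights that are independent from edge to edge.

## 3 Properties of the Weyl solutions

In this section $\omega$ ranges over a compact subset of $\{0<\operatorname{Im}\omega<\pi\}$. Constants depend only on this set and on the bounds on the weights. The first lemma is classical [T, Chapter 2]. It takes the place of [B, Lemma 3.1].

**Lemma 3.1.**

*(i) The functions $m_y$ and $G(y,y)$ are holomorphic and take values in a fixed compact subset of the lower half plane. Changing the $j_k$ with $|k-y|>n$ changes them by $O(e^{-cn})$. The function $m_y$ depends only on the $j_k$ with $k\ge y$.*

*(ii) $|G(y,y')|\le Ce^{-c|y-y'|}$.*

*(iii) For all $y,y'$ we have $G(y,y')-G^c(y,y')=u(y)v(y')$. For $y>y'$,*
$$|D(y,y')|\asymp e^{\operatorname{Re}(S_y-S_{y'})}\asymp|G(y,y')|^{-1}.\tag{3.1}$$

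*Proof.* The equation $Ju=zu$ reads $m_y=j_y/(z-j_{y+1}m_{y+1})$. The map $\zeta\mapsto j_y/(z-j_{y+1}\zeta)$ sends the closed lower half plane into a bounded part of it. It sends that part into a compact subset of the open half plane. Compositions of two such maps are therefore uniform contractions in the hyperbolic metric, which proves (i) for $m_y$.

The same argument applies to $m_y^-=v(y-1)/v(y)$. The claim for $G(y,y)$ then follows from $G(y,y)^{-1}=z-j_ym_y-j_{y-1}m_y^-$. Part (ii) is the Combes–Thomas estimate.

The normalization of $u$ and $v$ gives
$$j_y\big(u(y)v(y+1)-u(y+1)v(y)\big)=1.\tag{3.2}$$
Hence $u(y')v(y)-u(y)v(y')$ and $D(y,y')$ solve the same recurrence in $y$ with the same initial data, and they are equal. This gives the first claim of (iii). It also gives
$$D(y,y')=G(y,y)\,e^{S_y-S_{y'}}\left(1-\frac{G(y,y')^2}{G(y,y)G(y',y')}\right).$$
Together with (i) and (ii), this proves (3.1) for large $y-y'$. For bounded $y-y'$ all three quantities in (3.1) are of order one. ∎

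**Lemma 3.2.** *Let $y>y'$.*

*(i) At $\omega=H_2+i\theta$, the modulus $|D(y,y')|$ is non-decreasing in $\theta\in[0,\pi/2]$.*

*(ii) $S_y'-S_{y'}'=2\cosh\omega\sum_{y'<k<y}G(k,k)+O(1)$.*

*(iii) On compact subsets of $\{0<\operatorname{Im}\omega<\pi/2\}$ we have $\operatorname{Im}(S_y'-S_{y'}')\le-c(y-y')+C$.*

*(iv) Almost surely, $\operatorname{Re}S_y/y\to\mathcal L(\omega)$ and $S_y'/y\to\int\coth(\omega-\kappa)\,d\nu$ as $|y|\to\infty$, for all $\omega$.*

*Proof.* The eigenvalues $2\sinh\kappa_i$ of $J_{(y',y)}$ are bounded and symmetric about $0$. Pairing $\kappa_i$ with $-\kappa_i$ gives
$$|D|=\frac{\prod_i|2\sinh(\omega-\kappa_i)|}{j_{y'}\cdots j_{y-1}},\qquad\frac{d}{d\omega}\log D=\sum_i\coth(\omega-\kappa_i).$$
The first identity proves (i).

By (3.1) and Cauchy's estimate, $S_y'-S_{y'}'=\frac d{d\omega}\log D+O(1)$. Then (2.1) gives (iii), and convergence of the eigenvalue distribution gives (iv).

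Finally, $\frac d{d\omega}\log D=2\cosh\omega\operatorname{Tr}(z-J_{(y',y)})^{-1}$. By the resolvent identity and Lemma 3.1(ii), this trace differs from $\sum G(k,k)$ by $O(1)$. This proves (ii). ∎

Lemma 3.1(i) shows that $\Phi$ is Lipschitz. Lemma 3.2(iii) shows that $\operatorname{Im}\Phi$ controls the second coordinate, and then $\operatorname{Re}\Phi$ controls the first. Hence
$$c|p-q|-C\le|\Phi(p)-\Phi(q)|\le C|p-q|.\tag{3.3}$$

## 4 Proof of Theorem 2.2

**Proposition 4.1.** *Let $r=|\mathsf b-\mathsf w|$. We have $|A(\mathsf b,\mathsf w)|\le C|U(\mathsf b)V(\mathsf w)|/r$, and for large $r$,*
$$A(\mathsf b,\mathsf w)=-\frac2\pi\operatorname{Im}\frac{U(\mathsf b)V(\mathsf w)}{\Phi(\mathsf b)-\Phi(\mathsf w)}+O\left(\frac{|U(\mathsf b)V(\mathsf w)|}{r^2}\right).\tag{4.1}$$

*Proof.* The first bound is trivial for bounded $r$, and otherwise follows from (4.1) and (3.3). To prove (4.1), put
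$$n=y-y',\qquad g(\omega)=G(y',y'),\qquad\Psi(\omega)=\omega x-S_y+S_{y'}.$$
Then $ge^\Psi=e^{\omega x}u(y)v(y')$. At $\omega_0$ this equals $U(\mathsf b)V(\mathsf w)$, and $\Psi'(\omega_0)=\Phi(\mathsf b)-\Phi(\mathsf w)$.

Each $\log m_k$ maps the strip $0<\operatorname{Im}\omega<\pi$ into a strip of width $\pi$. By the Schwarz–Pick lemma, $|S_y'-S_{y'}'|\le C_1|n|$ on $\theta_0/2\le\operatorname{Im}\omega\le\pi-\theta_0/2$. Also $|g|\le1/\operatorname{Im}z$ is bounded there.

Let $\Gamma$ be one of the segments or rays from $\omega_0$ used below. On each of them we will have
$$|\Psi'|\ge cr,\qquad\operatorname{Re}\Psi(\omega)\le\operatorname{Re}\Psi(\omega_0)-cr|\omega-\omega_0|.\tag{4.2}$$
Cauchy's estimate then gives $(g/\Psi')'=O(1/r)$. One integration by parts yields
$$\frac1i\int_\Gamma ge^\Psi\,d\omega=\frac{ige^\Psi}{\Psi'}(\omega_0)+O\big(r^{-2}e^{\operatorname{Re}\Psi(\omega_0)}\big).\tag{4.3}$$
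It therefore suffices to express $A$ as $\frac2\pi\operatorname{Re}$ of such an integral, up to an exponentially small relative error. Put $C_0=2C_1+1$, and fix a small $\delta>0$.

*Case $|x|\le C_0|n|$ and $n>0$.* Here $G^c=0$. By Lemma 3.2(iii), the segment from $\omega_0$ to $\omega_0+i\delta$ satisfies (4.2). On $[\theta_0+\delta,\pi/2]$, by (3.1) and Lemma 3.2(i), the integrand in (1.3) is at most a constant times its modulus at $\theta_0+\delta$. That part is negligible.

*Case $|x|\le C_0|n|$ and $n<0$.* Now $|G(y,y')|\le Ce^{-c|n|}$ on $[\theta_0-\delta,\pi/2]$, while $|u(y)v(y')|\ge ce^{c|n|}$ at $\omega_0$. So all terms containing $G(y,y')$ are negligible.

On $[\theta_0-\delta,\theta_0]$ write $G^c=G-u(y)v(y')$. This produces (4.3) along the segment from $\omega_0$ to $\omega_0-i\delta$, which satisfies (4.2) by Lemma 3.2(iii). On $[0,\theta_0-\delta]$, Lemma 3.2(i) bounds $|G^c|$ by its value at $\theta_0-\delta$. That part is again negligible.

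*Case $|x|>C_0|n|$.* The function $G^c(y,y')$ is zero or a real Laurent polynomial in $e^\omega$ of degree less than $|n|$. Since $x+n$ is odd, $e^{\omega x}G^c$ is $\pi$-periodic in $\theta$. It follows that $\operatorname{Re}\int_0^{\pi/2}e^{\omega x}G^c\,d\theta=0$, and hence
$$A(\mathsf b,\mathsf w)=\frac2\pi\operatorname{Re}\frac1i\int_{\omega_0}^{H_2+i\pi/2}ge^\Psi\,d\omega.$$
Deform the contour to the horizontal ray from $\omega_0$ to $\operatorname{Re}\omega=-\operatorname{sign}(x)\infty$, followed by a return along $\operatorname{Im}\omega=\pi/2$. The choice of $C_0$ ensures exponential decay at infinity, and gives (4.2) on the first ray.

On the line $\operatorname{Im}\omega=\pi/2$, the numbers $z$, $m_k$ and $g$ are purely imaginary. So $ge^\Psi\in i^{x+n+1}\mathbb R=\mathbb R$, and the return contributes nothing to the real part. ∎

*Proof of Theorem 2.2.* By (1.2),
$$\operatorname{Cov}(e,e')=-K(\mathsf w,\mathsf b)K(\mathsf w',\mathsf b')A(\mathsf b,\mathsf w')A(\mathsf b',\mathsf w).\tag{4.4}$$
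The factors $U(\mathsf b)V(\mathsf w')$ may be very large or very small. But in (4.4) they regroup into $U(\mathsf b)V(\mathsf w)$ and $U(\mathsf b')V(\mathsf w')$, which are of order one by Lemma 3.1(i). Inserting (4.1) and using (3.3) gives (2.2).

If $e'=e+(x,0)$ with $x$ even, then $\xi_{e'}=\xi_e$ and $\eta_{e'}=e^{2i\theta_0x}\eta_e$. So
$$x^2\operatorname{Cov}(e,e')=-\frac2{\pi^2}\big(\operatorname{Re}\xi_e^2-|\xi_e|^2\cos2\theta_0x\big)+O(1/x).$$
This does not converge, since $0<4\theta_0<2\pi$. ∎

## 5 Proof of Theorems 2.3 and 2.4

The primitives in the next lemma are a t-embedding and its origami map in the sense of [CLR]. We do not use that theory.

**Lemma 5.1.** *For any dual path from $q$ to $p$,*
$$\sum\epsilon_e\xi_e=-\tfrac12(\Phi(p)-\Phi(q))+O(1),\qquad\sum\epsilon_e\eta_e=O(1).$$
*The first estimate holds uniformly when $\omega_0$ is replaced by $\omega$ in a compact subset of $\{0<\operatorname{Im}\omega<\pi\}$.*

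*Proof.* We have $KU=0$ and $VK=\overline VK=0$. So both sums depend only on the endpoints, and their terms are bounded.

By (3.2), two steps to the right contribute $-1$ to the first sum. Now consider upward paths in two adjacent columns. Their sums differ by $O(1)$, and together they collect $(e^\omega+e^{-\omega})G(k,k)$ in row $k$. Lemma 3.2(ii) then gives the first estimate.

Translating the path by $(2,0)$ multiplies the second sum by $e^{4i\theta_0}\ne1$, and changes it by $O(1)$. So that sum is bounded. ∎

*Proof of Theorem 2.3.* We use Kenyon's method of moments [K]. By (1.2), the joint cumulant of the indicators of $m$ distinct edges is
$$(-1)^{m-1}\sum_{\gamma}\prod_{i=1}^mK(\mathsf w_i,\mathsf b_i)A(\mathsf b_i,\mathsf w_{\gamma(i)}),\tag{5.1}$$
where $\gamma$ runs over the $m$-cycles. Their centered joint moment is a similar signed sum over permutations without fixed points. In each product the factors $U$ and $V$ regroup edge by edge, as in (4.4).

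*Step 1: a moment bound.* We claim that, for even $m$ and $|p-q|\le R$, the variable $X=\bar h(p)-\bar h(q)$ satisfies
$$E_HX^m\le C\log^mR.\tag{5.2}$$
Approximate $m$ distinct circular arcs from $q$ to $p$ by dual paths. Remove bounded pieces at their ends, so that the paths are disjoint. The centered increments $X_i$ along them satisfy $|X_i-X|\le C$.

Let $d(e)=1+\operatorname{dist}(e,\{p,q\})$. Edges on different paths are at distance at least $c\sqrt{d(e)d(e')}$. Proposition 4.1 therefore gives
$$\Big|E_H\prod_iX_i\Big|\le C\prod_i\sum_{e\text{ on path }i}d(e)^{-1}\le C\log^mR.$$
Since $|X^m-\prod X_i|\le\frac12X^m+C$, the bound (5.2) follows.

*Step 2: separated points.* Fix $m\ge2$ and $0<\varepsilon<1/(m+1)$, and put $d=R^{1-\varepsilon}$. Let $p_i,q_i$, $1\le i\le m$, be faces in a box of side $CR$, at mutual distances at least $d$. Join each $q_i$ to $p_i$ by a path of length $O(R)$, with the paths at mutual distances at least $cd$. Such paths can be built one at a time from straight segments, by detouring around the earlier paths and the other endpoints.

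Sum (5.1), with the signs $\epsilon_e$, over one edge from each path, and insert (4.1). The error terms contribute $O(R^md^{-m-1})=o(1)$. Write each imaginary part as a difference of conjugates and expand. Every edge then carries one of $\xi_e,\bar\xi_e,\eta_e,\bar\eta_e$.

If some edge carries $\eta_e$ or $\bar\eta_e$, sum by parts along its path. By Lemma 5.1 and (3.3), this term is also $O(R^md^{-m-1})$. The remaining terms are a constant multiple of
$$\prod_i\epsilon_{e_i}\xi_{e_i}\sum_\gamma\prod_i\frac1{\Phi(e_i)-\Phi(e_{\gamma(i)})}$$
and its conjugate.

For $m\ge3$ the sum over $\gamma$ vanishes. Indeed, write $\Phi_i=\Phi(e_i)$. Inserting $m$ after $i$ in an $(m-1)$-cycle $\gamma$ multiplies the product by $(\Phi_i-\Phi_m)^{-1}-(\Phi_{\gamma(i)}-\Phi_m)^{-1}$, and these factors sum to zero over $i$. So the joint cumulant of the increments $h(p_i)-h(q_i)$ is $o(1)$.

For $m=2$, summation by parts and Lemma 5.1 replace $\epsilon_e\xi_e$ by $-\frac12d\Phi$ in (2.2). Up to $o(1)$, the covariance of the two increments is
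$$-\frac1{2\pi^2}\operatorname{Re}\iint\frac{d\Phi\,d\Phi'}{(\Phi-\Phi')^2}=-\frac1{2\pi^2}\log\left|\frac{(\Phi(p_1)-\Phi(p_2))(\Phi(q_1)-\Phi(q_2))}{(\Phi(p_1)-\Phi(q_2))(\Phi(q_1)-\Phi(p_2))}\right|.\tag{5.3}$$

*Step 3: test functions.* Write $f=f_+-f_-$ and normalize so that $\int f_\pm=1$. The variable in the theorem is
$$\iint f_+(p)f_-(q)\big(\bar h(\lfloor Rp\rfloor)-\bar h(\lfloor Rq\rfloor)\big)\,dp\,dq.$$
Its $m$-th cumulant is an integral over $2m$ points. The configurations not covered by Step 2 have measure $O(R^{-2\varepsilon})$. By (5.2) and Hölder's inequality, they contribute $o(1)$. Hence the cumulants of order at least three tend to zero.

By Lemma 3.2(iv), almost surely $\Phi(\lfloor Rp\rfloor)/R\to\varphi(p)$ for all $p$. Then (5.3) and dominated convergence, justified by (3.3), give the stated variance. ∎

*Proof of Theorem 2.4.* Regard $\theta_0$ in (1.3) as a variable. By Lemma 3.1(iii),
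$$\frac\partial{\partial\theta_0}K(\mathsf w,\mathsf b)A(\mathsf b,\mathsf w)=-\frac2\pi\operatorname{Re}\xi_e.$$
By Lemma 5.1, the derivative of the mean height at $(x,y)$ is therefore $\frac1\pi\operatorname{Re}(x-S_y')+O(1)$.

At $\theta_0=\pi/2$, formula (1.3) gives probability one to each vertical edge with black lower endpoint, and zero to all other edges. The height is then $x/2+O(1)$. Also $\operatorname{Im}S_y=\pi y/2$ there, since $m_k\in-i\mathbb R_+$. Integrating in $\theta_0$ gives (2.3).

For the second statement we use Gordin's decomposition [G]. Let $\zeta_y=-\arg m_y+\mathbb E\arg m_y$, and let $\mathcal F_y$ be generated by the weights with index at least $y$. By Lemma 3.1(i), the series $F=\sum_{n\ge1}\mathbb E[\zeta_{-n}\mid\mathcal F_0]$ converges uniformly to a continuous function of the weights.

The variable $\zeta_0+F-F\circ\mathrm{shift}$ is a bounded reverse martingale difference. The martingale invariance principle gives the Brownian limit, with $\sigma^2$ the variance of this difference.

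If $H_2=0$, then $z$ is purely imaginary and $\zeta_y=0$. Conversely, suppose $\sigma=0$. By continuity, the martingale difference vanishes on the support of the law of the weights. So $\arg m_0$ is the same for all constant sequences in that support, and these include two different values of $j$.

For a constant sequence, write $m_0=e^{-p-i\vartheta}$. Then
$$z=2j(\cosh p\cos\vartheta+i\sinh p\sin\vartheta).$$
If $\operatorname{Re}z\ne0$, then $z$ and $\vartheta$ determine $\tanh p$, and hence $j$. This is a contradiction, so $\operatorname{Re}z=0$, which means $H_2=0$. ∎

## 6 Proof of Theorem 2.5

We first prove a localization estimate that needs no regularity of the laws. The Hölder bound follows Le Page [LP]. The passage from Green functions to spectral projections follows Aizenman and Graf [AG].

**Lemma 6.1.** *Assume (I), and let $I\subset\mathbb R\setminus\{0\}$ be compact. There is $\alpha\in(0,1)$ such that, for $\lambda\in I$ and $0<\varepsilon\le1$,*
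$$\nu([\lambda-\varepsilon,\lambda+\varepsilon])\le C\varepsilon^\alpha,\qquad\mathbb E|G(y,y')|\le C\varepsilon^{\alpha/2-1}e^{-c|y-y'|}\quad\text{at }z=\lambda+i\varepsilon.$$

*Proof.* By Lemma 3.1(ii), we may assume that $\varepsilon$ is small. The vectors $X_y=(u(y)/\sqrt{a_y},\,b_{y-1}u(y-1)/\sqrt{a_{y-1}})$ satisfy
$$X_y=B_yX_{y+1},\qquad B_y=\begin{pmatrix}0&1\\-1&za_y\end{pmatrix}\begin{pmatrix}b_y&0\\0&b_y^{-1}\end{pmatrix}.$$
The direction of $X_y$ depends only on the weights with index at least $y$.

Let $z=\lambda\ne0$ be real, and consider the group generated by the support of $B_0B_1$. Varying $b_1$ shows that it contains a diagonal hyperbolic matrix. So it is non-compact, and any finite invariant set of lines consists of coordinate axes. But $B_0B_1$ takes the first axis to a line that is not an axis, and it does not fix the second axis. Thus there is no such set.

Under these conditions, Furstenberg's theorem [BL, Part A, Chapters II and III] states that $n^{-1}\mathbb E\log\|B_0\cdots B_{n-1}X\|$ converges to a positive constant, uniformly over real unit vectors $X$. Taking real and imaginary parts, we find an even $n_0$ for which the expectation is at least $2$ for all complex unit vectors. It stays at least $1$ for complex $z$ near $\lambda$.

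For small $s>0$ it follows that $\mathbb E\|B_0\cdots B_{n_0-1}X\|^{-s}\le e^{-s/2}$. By independence and compactness,
$$\mathbb E\|B_y\cdots B_{y+n-1}X\|^{-s}\le Ce^{-cn}\tag{6.1}$$
for all unit vectors $X$ and all $z$ in a complex neighborhood of $I$.

Give directions the distance $|X\wedge X'|/(\|X\|\|X'\|)$. Since $\det B_y=1$, (6.1) and the Cauchy–Schwarz inequality show that $n$ matrices bring any two directions to expected distance $O(e^{-cn})$. Changing $z$ to $z'$ in these matrices moves a direction by at most $C^n|z-z'|$.

Choose $n$ proportional to $|\log|z-z'||$. Then the expected distance between the directions of $X_2(z)$ and $X_2(z')$ is $O(|z-z'|^\alpha)$. Since $2\mathcal L=\mathbb E\log(\|B_0B_1X_2\|/\|X_2\|)$, the values of $\mathcal L$ at $z=\lambda+2i\varepsilon$ and $z=\lambda+i\varepsilon$ differ by $O(\varepsilon^\alpha)$. By (1.1) this difference is at least $\frac12\log\frac52\cdot\nu([\lambda-\varepsilon,\lambda+\varepsilon])$. This proves the first bound.

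The first bound implies
$$\mathbb E|G(y,y')|\le2\int\frac{d\nu(\lambda')}{|z-\lambda'|}\le C\varepsilon^{\alpha-1}.\tag{6.2}$$
On the other hand, $G(\cdot,y')$ is proportional to $u$ on $[y',\infty)$ and is bounded by $1/\varepsilon$. So for $y>y'$,
$$|G(y,y')|\le C\varepsilon^{-1}\min\big(1,\|X_y\|/\|X_{y'+1}\|\big).$$
By (6.1), the right side has expectation at most $C\varepsilon^{-1}e^{-c(y-y')}$. Take the geometric mean of this bound and (6.2). ∎

Put $\hat A(\mathsf b,\mathsf w)=e^{-H_2x}|A(\mathsf b,\mathsf w)|$, in the notation of Theorem 1.1. By (1.4), $\hat A\le1$.

By (6.2) and Fubini's theorem, (1.4) equals (1.3) with $\theta_0=0$; the residue computation is at the end of Section 7. Hence $\hat A\le\frac2\pi\int_0^{\pi/2}|G(y,y')|\,d\theta$. Likewise, $\mathbf 1_{J<\lambda}$ is an integral of the resolvent over a rectangle crossing the real line at $\lambda$ and to the left of the spectrum. Lemma 6.1 gives, uniformly for $\lambda$ near $\mu$,
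$$\mathbb E\sup_x\hat A(\mathsf b,\mathsf w)\le Ce^{-c|y-y'|},\qquad\mathbb E|\mathbf 1_{J<\lambda}(y,y')|\le Ce^{-c|y-y'|}.\tag{6.3}$$
Finally, (4.4) gives $|\operatorname{Cov}(e,e')|\le C\hat A(\mathsf b,\mathsf w')\hat A(\mathsf b',\mathsf w)$ for $e\ne e'$.

*Proof of (i).* By (1.4) and the symmetry of $\rho_y$, the edges to the right and to the left of a white vertex in row $y$ have probabilities
$$p_+=1-\int_{\lambda>\mu}(1+\tanh\kappa)\,d\rho_y,\qquad p_-=\int_{\lambda>\mu}(1-\tanh\kappa)\,d\rho_y.$$
If $\mu\ge\|J\|$, then $p_+=1$ in every row, so the measure is frozen. Otherwise $p_->0$ in some row, while $p_+>0$ in every row.

The vertical slope is the ergodic average of $(p_+-p_-)/2=\frac12-\rho_y((\mu,\infty))$. The horizontal slope is zero. Indeed, $f_0(J)$ is symmetric, so the two kinds of vertical edges between two given rows have the same probability. ∎

*Proof of (ii).* The first claim follows from (6.3).

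Let $p$ and $q$ lie in the same row. Compute $h(p)-h(q)$ once along a path going $R$ steps up, across and back down, and once along its mirror image below. The variance is the covariance of these two sums. Its expectation is at most
$$C\sum_{k,k'\ge0}e^{-c(k+k')}+C|p-q|^2e^{-cR}.$$
Letting $R\to\infty$ gives a uniform bound.

For a vertical displacement, put $Y_x=h(x,y)-h(x,y')$ with $x$ even. By the previous case, $\mathbb E\operatorname{Var}(Y_0-Y_x)\le C$ uniformly in $x,y,y'$. We have $\operatorname{Var}Y_x=\operatorname{Var}Y_0$. By (1.4) and dominated convergence, $\operatorname{Cov}(Y_0,Y_x)\to0$ boundedly as $x\to\infty$. Hence $2\,\mathbb E\operatorname{Var}Y_0\le C$. ∎

*Proof of (iii).* Let $I_\varepsilon=(\mu-\varepsilon,\mu+\varepsilon)$, and suppose $\nu(I_\varepsilon)\le C\varepsilon^d$. This always holds with $d=\alpha$. It holds with $d=1$ at a point of differentiability.

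Fix a row $k$ and $0<d'<d$. Let $n=\lceil\varepsilon^{-d'}\rceil$, let $\Pi=\mathbf 1_{I_\varepsilon}(J)$, and let $\chi$ be the projection on $[k-n,k+n]$. Then
$$\rho_k(I_\varepsilon)=\|\Pi\delta_k\|^2\le\operatorname{Tr}(\chi\Pi\chi)\,\rho_k(I_\varepsilon)+\|(1-\chi)\Pi\delta_k\|^2.$$
The trace has expectation $O(\varepsilon^{d-d'})$. By (6.3), the last term has expectation $O(e^{-cn})$. The Borel–Cantelli lemma shows that, almost surely, for all small dyadic $\varepsilon$, the trace is at most $1/2$ and $\rho_k(I_\varepsilon)\le\exp(-c\varepsilon^{-d'})$.

Now let $k$ be the row of $\mathsf w$. Formula (1.4) gives
$$\hat A(\mathsf b',\mathsf w)^2\le\rho_k(I_\varepsilon)+Ce^{-c\varepsilon|x-x'|}.$$
Taking $\varepsilon\asymp|x-x'|^{-1/(1+d')}$ yields $\hat A(\mathsf b',\mathsf w)\le C_e\exp(-c|x-x'|^{d'/(1+d')})$. By (6.3) and the Borel–Cantelli lemma, the other factor is at most $C_ee^{-c|y-y'|}$. This proves the claim for every $\beta<d/(1+d)$. ∎

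*Proof of (iv).* The upper bound is (iii). For the lower bound, let $I^+=(\mu,\mu+\varepsilon)$ and $I^-=(\mu-\varepsilon,\mu)$. For two edges in the same row, both factors in (4.4) are integrals of functions of constant sign against $\rho_y$. Hence
$$|\operatorname{Cov}(e_y,e_y+(x,0))|\ge ce^{-C\varepsilon x}\rho_y(I^+)\rho_y(I^-).\tag{6.4}$$

Let $\lambda_0$ be the midpoint of $I^+$, and let $I'=[\lambda_0-\varepsilon/4,\lambda_0+\varepsilon/4]$. By hypothesis, $\nu(I')\ge c\varepsilon$ for small $\varepsilon$. Let $T$ be the smallest even $n$ such that the restriction of $J$ to $[1,n]$ has at least three eigenvalues in $I'$.

Restarting at $T+1$ and repeating cuts the half line into i.i.d. blocks. By interlacing, each block has at most four eigenvalues in $I'$, and each cut changes the count by at most two. The law of large numbers gives $\nu(I')\le6/\mathbb ET$. Fix $\delta>0$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $T\le n:=\lceil\varepsilon^{-1-\delta}\rceil$ for all small dyadic $\varepsilon$.

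Some unit vector $f$ in the span of three of these eigenvectors vanishes at both ends of $[1,T]$. Then $\|(J-\lambda_0)f\|\le\varepsilon/4$, so $\|\mathbf 1_{I^+}(J)f\|^2\ge3/4$. Therefore
$$\sum_{k=1}^n\rho_k(I^+)\ge3/4.$$

The three-term recurrence gives $\rho_k(I^+)\le C^k(\rho_y(I^+)+\rho_{y'}(I^+))$ for any two distinct $y,y'\in\{-1,0,1\}$. For the pair $\{-1,1\}$ this uses $J\delta_0=j_0\delta_1+j_{-1}\delta_{-1}$ and $\mu\ne0$. So $\rho_y(I^+)\ge e^{-Cn}$ for at least two of the three rows.

The same holds for $I^-$, so one row satisfies both bounds. Take $\varepsilon\asymp x^{-1/2}$ in (6.4), and let $\delta\to0$. ∎

## 7 Proof of Theorem 1.1

For $\sigma\in\{\pm1\}^2$, let $K_\sigma$ be the Kasteleyn matrix of the torus with field $H$. It acts on functions that are multiplied by $\sigma_1$ and $\sigma_2$ under the two periods.

We use Kasteleyn's formula [KOS, Section 3]. Each $\det K_\sigma$ is a signed sum of the weights of all coverings, and the partition function is $Z=\frac12\sum_\sigma\pm\det K_\sigma$. The signs depend only on the parities of the two winding numbers. The two terms with a given $\sigma_1$ add up to the weight of the coverings in which one winding number has a given parity.

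Differentiating in the edge weights gives
$$P_{L,N}(e_1,\dots,e_m)=\sum_\sigma c_\sigma\det\big[K(\mathsf w_i,\mathsf b_i)A_\sigma(\mathsf b_i,\mathsf w_k)\big],\qquad|c_\sigma|\le\tfrac12,\quad\sum_\sigma c_\sigma=1.\tag{7.1}$$
Here $c_\sigma=\pm\det K_\sigma/(2Z)$ and $A_\sigma=e^{H_2x-H_1(y-y')}K_\sigma^{-1}$. Singular terms are understood by continuity.

**Fourier modes.** Let $\Theta$ be the set of the $L$ points $\theta\in(-\pi/2,\pi/2]$ with $e^{2iL\theta}=\sigma_1$, and put $t=\sigma_2e^{-2NH_1}$. Tildes will refer to the $2N$-periodic Jacobi matrix defined by the torus. The Fourier transform in $x$ gives
$$A_\sigma(\mathsf b,\mathsf w)=\frac1L\sum_{\theta\in\Theta}e^{\omega x}G^t(y,y'),\qquad|\det K_\sigma|=\prod_{\theta\in\Theta}\Big(|Q-t-t^{-1}|\prod_{-N<k\le N}\tilde j_k\Big).$$
Here $\omega=H_2+i\theta$, the function $Q=Q(z)$ is the trace of the transfer matrix over one period, and $G^t$ inverts $z-\tilde J$ on functions with $f(y+2N)=tf(y)$. We fix $L$ and the edges, and let $N\to\infty$.

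For $\theta>0$, let $M=\tilde u(2N)$, and put $q=M/t$. Negative $\theta$ is handled by conjugation. We have
$$Q-t-t^{-1}=M^{-1}(1-q)(1-Mt).$$
Summing the images $t^{-n}\tilde G(y+2Nn,y')$ gives
$$G^t(y,y')=\tilde G(y,y')+\frac q{1-q}\tilde u(y)\tilde v(y')+\frac{Mt}{1-Mt}\tilde u(y')\tilde v(y).\tag{7.2}$$
Both sides are rational in $t$, so this holds also when the series diverges.

By Lemmas 3.1 and 3.2(iv), the functions $\tilde G,\tilde u,\tilde v$ converge pointwise to $G,u,v$, and $(2N)^{-1}\log|M|\to-\mathcal L(\omega)<0$. Hence $G^t\to G$ if $\mathcal L(\omega)>H_1$, and $G^t\to G^c$ if $\mathcal L(\omega)<H_1$.

For $\theta=0$ we use Cramer's rule instead. With $D(y,y)=0$,
$$(Q-t-t^{-1})\,G^t(y,y')=\begin{cases}\tilde D(y'+2N,y)+tD(y,y'),&y\ge y',\\\tilde D(y+2N,y')+t^{-1}D(y',y),&y<y'.\end{cases}$$
The polynomials $\tilde D$ and $Q$ have real zeros, symmetric about $0$. As in Lemma 3.2(i), their moduli at $\theta=0$ are bounded by those at any small $\theta>0$. So they are at most $e^{2N(\Delta(H_2)+o(1))}$. In particular, $G^t\to G^c$ if $H_1>\Delta(H_2)$.

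**The rough region.** Suppose first that $\theta_0\notin\Theta$. Then $A_\sigma$ converges to a Riemann sum for (1.3).

Suppose instead that $\theta_0\in\Theta$. The middle terms of (7.2) at $\pm\theta_0$ add two matrices of rank one to $A_\sigma$. Their entries are $O(L^{-1}|q|/|1-q|)$. They therefore change the determinant in (7.1) by
$$O\big(L^{-1}(1+|q|)^2/|1-q|^2\big).$$
Changing the sign of $\sigma_2$ replaces $q$ by $-q$. It changes the moduli of all other factors of $\det K_\sigma$ by $1+o(1)$. Since $\max_\pm|1\pm q|^2\ge(1+|q|)^2/2$, and both choices of $\sigma_2$ satisfy $|c_\sigma|\le\frac12$, the effect on (7.1) is $O(1/L)$.

As $L\to\infty$ the Riemann sums converge. Since the $c_\sigma$ are bounded and sum to one, this proves (i).

**The localized region.** Now $\mathcal L(\omega)>H_1$ for every $\theta\ne0$. By (1.1),
$$\limsup_{N\to\infty}\frac1{2N}\log|\det K_\sigma|\le\int\log\big|e^{L(H_2-\kappa)}-\sigma_1e^{-L(H_2-\kappa)}\big|\,d\nu.$$
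For $\sigma_1=-1$ the limit exists and equality holds. The right side is strictly smaller for $\sigma_1=1$. So the coverings counted by the terms with $\sigma_1=1$ have vanishing probability, and these terms may be dropped from (7.1).

For $\sigma_1=-1$ we have $G^t\to G$ for all modes. Put $\zeta=e^\omega$. The summand is $\pi$-periodic in $\theta$, so we may average over all $2L$ roots of $\zeta^{2L}=-e^{2LH_2}$. We use
$$\frac{\zeta^x}{z-\lambda}=\frac1{2\cosh\kappa}\left(\frac{\zeta^{x+1}}{\zeta-e^\kappa}-\frac{\zeta^{x+1}}{\zeta+e^{-\kappa}}\right).$$
For real $p\ne0$ and $|x|<2L$, the average of $\zeta^{x+1}/(\zeta-p)$ equals
$$p^x\left(\frac1{1+(pe^{-H_2})^{2L}}-\mathbf 1_{x<0}\right).$$
At $p=e^\kappa$ and $p=-e^{-\kappa}$, this is bounded uniformly in $L$ and over the spectrum. As $L\to\infty$ it converges to $p^x(\mathbf 1_{|p|<e^{H_2}}-\mathbf 1_{x<0})$ whenever $|p|\ne e^{H_2}$. This limit is also the corresponding integral over the circle $|\zeta|=e^{H_2}$.

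Almost surely $\pm\mu$ are not eigenvalues of $J$, because $\nu$ has no atoms. So we may pass to the limit in the spectral integral. Since $x+y-y'$ is odd, the symmetry $J\mapsto-J$ shows that the two values of $p$ contribute equally. This gives (1.4), and completes the proof. ∎
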